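\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{krule}{Reduction Rule}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Short Proofs of Polynomial Kernels for Test Cover\\ with Bounded Test Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of {\sc Test-$r$-Cover} is a hypergraph with $n$ vertices and $m$ edges, each of size at most $r$. We seek as few edges as possible such that no two vertices lie in exactly the same chosen edges. Crowston, Gutin, Jones, Muciaccia and Yeo proved that asking for at most $m-k$ edges, and asking for at most $n-k$ edges, both give problems with polynomial kernels for the parameter $k$.

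We give short proofs of both theorems, with smaller bounds. For $m-k$, a counting argument yields a kernel with $O(kr^3)$ vertices and edges, in place of $O(k^6r^{16})$. For $n-k$, a single maximum matching yields a kernel with at most $9k^2r$ vertices, in place of $18k^3r$. Using matroid intersection instead of the matching lowers this to $8kr$.
\end{abstract}

\section{Introduction}

Let $H=(V,\cE)$ be a hypergraph with $n$ vertices and $m$ edges. An edge \emph{separates} two vertices if it contains exactly one of them, and a subfamily of $\cE$ is a \emph{test cover} if every two vertices are separated by one of its edges. In {\sc Test Cover} we are given $H$, where $\cE$ is a test cover, and look for a smallest test cover inside $\cE$. The problem models the identification of items by binary tests \cite{MS85} and is NP-hard \cite{GJ79}. In applications the tests are often small \cite{DB03}. The restriction to edges of size at most $r$, where $r\ge2$, is called {\sc Test-$r$-Cover}.

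The optimum is at most $m$ and, by a theorem of Bondy \cite{Bon72}, at most $n-1$. This leads to two questions with parameter $k$.
\begin{description}
\item[{\sc Test-$r$-Cover}$(m-k)$:] Do $m-k$ edges suffice for a test cover?
\item[{\sc Test-$r$-Cover}$(n-k)$:] Do $n-k$ edges suffice for a test cover?
\end{description}
If edge sizes are unrestricted, the first question is W[1]-hard \cite{CGJSY}. The second is fixed-parameter tractable \cite{CGJSY}, but has no polynomial kernel unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ \cite{GMY}. Basavaraju, Francis, Ramanujan and Saurabh \cite{BFRS} showed that it can nevertheless be reduced in polynomial time to an instance with $O(k^7)$ vertices.

The two main theorems of Crowston, Gutin, Jones, Muciaccia and Yeo \cite{CGJMY} give polynomial kernels for both questions when $r$ is bounded. Their kernel for $m-k$ has at most $5(k-1)k^5r^{16}+4k+1$ vertices and $3(k-1)k^5r^{16}+3k$ edges, so it is polynomial even in $k+r$. Their kernel for $n-k$ has at most $18k^3r$ vertices and $(18k^3r)^r$ edges. We reprove both theorems, and all our bounds are smaller.

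For $m-k$, the proof in \cite{CGJMY} first bounds all degrees by an iterative procedure, then colors the edges with three colors, and finally covers the hypergraph by neighborhoods of radius five. We replace these steps by one count (Lemma~\ref{lem:count}): as long as no vertex becomes uncovered, deleting $s$ edges makes at most $r^2s$ other edges indispensable. From \cite{CGJMY} we keep the auxiliary problem with prescribed edges, the idea of making such edges disjoint, and a four-vertex gadget. Our first rule plays the role of their rule for orange edges.

For $n-k$, we start as in \cite{CGJMY} from the greedy family of \cite{CGJSY}, and we also mark groups of vertices on behalf of pairs of classes. The proof in \cite{CGJMY} then passes to ``mini test covers'' and replaces their edges one at a time, through three claims and two case distinctions. We let a maximum matching do the marking. This allows all unwanted edges to be replaced at once, and mini test covers are not needed. The argument is a crown reduction in the sense of Chor, Fellows and Juedes \cite{CFJ}, with every demand doubled as in the double crowns of Prieto and Sloper \cite{PS}. K\H{o}nig's theorem is the only result that Theorems~\ref{thm:m} and~\ref{thm:n} use without proof.

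Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:m} treats $m-k$ and Section~\ref{sec:n} treats $n-k$; the two are independent. Section~\ref{sec:d} contains closing remarks.

\medskip
\noindent{\bf Background on Kernels.} A \emph{kernelization} is a polynomial-time algorithm that turns an instance $(I,k)$ into an equivalent instance of the same problem, the \emph{kernel}, whose size and parameter are bounded by a function of $k$. Our algorithms never increase $k$, and the exponents in their running times do not depend on $r$. To \emph{answer} {\sc Yes} means to output the instance with one vertex, no edges and $k=0$. We do so whenever $k$ reaches $0$, and therefore assume $k\ge1$.

\section{Terminology, notation and preliminaries}\label{sec:prelim}

Let $\cT\subseteq\cE$. We write $V(\cT)$ for the union of the edges of $\cT$, and say that $\cT$ \emph{covers} these vertices. A vertex outside $V(\cE)$ is \emph{isolated}. Note that a test cover leaves at most one vertex uncovered. For $W\subseteq V$, the hypergraph $H[W]$ has vertex set $W$ and edges $e\cap W$ for $e\in\cE$. Its edges again form a test cover.

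We allow empty and repeated edges. Discarding an empty edge, or one of two equal edges, does not change the optimum. It thus preserves the answer to the $n-k$ question, and also the answer to the $m-k$ question if $k$ is lowered by one. We tacitly clean up every kernel in this way before it is output.

Not being separated by any edge of $\cT$ is an equivalence relation on $V$, and its classes are the \emph{classes of $\cT$}. An edge \emph{cuts} a class if it separates two of its vertices. The \emph{surplus} of $\cT$ is its number of classes minus $|\cT|$. The following observation is from \cite{CGJSY}.

\begin{lemma}\label{lem:surplus}
There is a test cover with at most $n-k$ edges if and only if some $\cT\subseteq\cE$ has surplus at least $k$.
\end{lemma}
\begin{proof}
A test cover $\cT$ has surplus $n-|\cT|$. Any other family can be enlarged by an edge that cuts one of its classes, and this does not lower the surplus.
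\end{proof}

We use K\H{o}nig's theorem \cite[Chapter 16]{Sch} in the following form: given a maximum matching in a bipartite graph, one can choose one node from each matched pair so that the chosen nodes form a vertex cover.

\section{Linear kernel for {\sc Test-$r$-Cover}$(m-k)$}\label{sec:m}

Like \cite{CGJMY}, we also treat {\sc Subset-Test-$r$-Cover}$(m-k)$, in which some edges are \emph{prescribed} and must belong to the solution. The original problem is the case with no prescribed edges.

Call $\cS\subseteq\cE$ \emph{removable} if it contains no prescribed edge and $\cE\setminus\cS$ is a test cover. Subsets of removable sets are removable, so we are asking for a removable set of exactly $k$ edges. Let
\[ \cA=\{e\in\cE:\ \{e\}\text{ is removable}\}. \]
This set can be computed in polynomial time, and it contains every removable set.

\begin{lemma}\label{lem:count}
Let $\cS$ be a removable set such that $\cE\setminus\cS$ covers $V(\cS)$. If $|\cA|>(r^2+1)|\cS|$, then $\cS\cup\{e\}$ is removable for some $e\in\cA\setminus\cS$.
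\end{lemma}
\begin{proof}
Call $e\in\cA\setminus\cS$ \emph{blocked} if $\cS\cup\{e\}$ is not removable. It suffices to show that at most $r^2|\cS|$ edges are blocked. For each $x\in V(\cS)$, fix an edge $f_x\in\cE\setminus\cS$ containing $x$.

Let $e$ be blocked. Then there are vertices $x,y$ such that $e$ is the only edge outside $\cS$ separating them. As $e\in\cA$, an edge of $\cS$ separates them too, so we may assume $x\in V(\cS)$. Charge $e$ to $x$. Either $e=f_x$, or $f_x$ does not separate $x$ and $y$, in which case $y\in f_x\setminus\{x\}$. Since $x$ and $y$ determine $e$, at most $1+(r-1)=r$ edges are charged to $x$. Finally, $|V(\cS)|\le r|\cS|$.
\end{proof}

\begin{krule}\label{rule:many}
Suppose that $|\cA|>(r^2+1)(k-1)$. If $H$ has an isolated vertex, answer {\sc Yes}. Otherwise add an isolated vertex and lower $k$ by one.
\end{krule}

\begin{lemma}\label{lem:many}
Rule~\ref{rule:many} preserves the answer.
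\end{lemma}
\begin{proof}
If $H$ has an isolated vertex, every test cover covers all other vertices. Hence Lemma~\ref{lem:count} applies to every removable set of fewer than $k$ edges, and we can grow the empty set into a removable set of $k$ edges.

Otherwise, let $H^+$ be $H$ with an isolated vertex added. Then $\cE$ is a test cover of $H^+$, and $\cS$ is removable in $H^+$ exactly when it is removable in $H$ and $\cE\setminus\cS$ covers $V$. By Lemma~\ref{lem:count}, such a set of $k-1$ edges extends to a removable set of $k$ edges in $H$. Conversely, let $\cS$ be removable in $H$ with $|\cS|=k$. If $\cE\setminus\cS$ leaves a vertex of $V$ uncovered, this vertex is unique and lies in some $e\in\cS$. If not, take any $e\in\cS$. Then $\cS\setminus\{e\}$ is removable in $H^+$.
\end{proof}

We apply Rule~\ref{rule:many} as long as possible, recomputing $\cA$ each time; it applies at most twice. From now on we may assume that
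\begin{equation}\label{eq:A}
|\cA|\le(r^2+1)(k-1).
\end{equation}
The edges of $\cB=\cE\setminus\cA$ belong to every solution, so only their classes matter. Let $Z=V\setminus V(\cB)$, and let $K_1,\dots,K_p$ be the classes of $\cB$ that differ from $Z$ and have at least two vertices. Each $K_i$ lies inside an edge of $\cB$, so $|K_i|\le r$.

\begin{krule}\label{rule:classes}
Replace $H$ by the hypergraph on $W=Z\cup K_1\cup\dots\cup K_p$ that has the unprescribed edges $e\cap W$ for $e\in\cA$ and the prescribed edges $K_1,\dots,K_p$. Keep $k$.
\end{krule}

This rule is applied once. It does not change the removable sets: both before and after it, $\cS\subseteq\cA$ is removable exactly when $\cA\setminus\cS$ separates all pairs inside each of $Z,K_1,\dots,K_p$.

\begin{theorem}\label{thm:m}
{\sc Subset-Test-$r$-Cover}$(m-k)$ has a kernel with at most $3(k-1)r^3+1$ vertices and $2(k-1)r^3$ edges. {\sc Test-$r$-Cover}$(m-k)$ has a kernel with at most $8(k-1)r^3+1$ vertices and $5(k-1)r^3$ edges.
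\end{theorem}
\begin{proof}
Two vertices in one class of $\cB$ are separated by an edge of $\cA$. So each class has at most one vertex outside $V(\cA)$, which gives
\[ p\le|V(\cA)|\le r|\cA| \qquad\text{and}\qquad |W|\le|V(\cA)|+p+1 .\]
Thus Rule~\ref{rule:classes} leaves at most $2r|\cA|+1$ vertices and $(r+1)|\cA|$ edges. By \eqref{eq:A} and $r\ge2$, this proves the first statement. (The $K_i$ are distinct and nonempty, so the final clean-up need only discard unprescribed edges.)

Now suppose that the input had no prescribed edges. We show how to force each $K_i$ into every test cover without prescribing it.

\smallskip
{\em Case 1: $|K_i|=r$.} Then $K_i$ is itself an edge of $\cB$, so in $H$ it is the only edge separating some $x\in K_i$ from some $y\notin K_i$. An edge of $\cB$ containing $y$ would also contain $x$, hence the whole class $K_i$, and would be too large. So $y\in Z$. Both vertices survive Rule~\ref{rule:classes}, and $K_i$ is still the only edge separating them. Nothing needs to be done.

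\smallskip
{\em Case 2: $|K_i|<r$.} Then $r\ge3$, and we may use the gadget of \cite{CGJMY}. Add four new vertices $u_1,\dots,u_4$ and replace $K_i$ by the edges
\[ K_i\cup\{u_1\},\qquad \{u_1,u_2,u_3\},\qquad \{u_3,u_4\}. \]
These are the only edges separating the pairs $u_1u_2$, $u_3u_4$ and $u_2u_3$, respectively, so every test cover contains all three. Together they separate each new vertex from every other vertex, and on the old vertices they act as $K_i$ did.

\smallskip
The removable sets are again unchanged. There are now at most $6r|\cA|+1$ vertices and $(3r+1)|\cA|$ edges, and \eqref{eq:A} gives the second statement.
\end{proof}

\section{Polynomial kernel for {\sc Test-$r$-Cover}$(n-k)$}\label{sec:n}

Our kernel will be $H[W]$ for a small set $W$, with the same $k$. If $n\le2kr$ we take $W=V$, so assume $n>2kr$.

Start with $\cF=\emptyset$, which has surplus $1$. While the surplus is below $k$ and can be raised by adding one or two edges to $\cF$, add them. If it reaches $k$, answer {\sc Yes} by Lemma~\ref{lem:surplus}. Otherwise at most $k-2$ steps were made, so $|\cF|\le2k-4$, and the number $\ell$ of classes of $\cF$ is at most $3k-5$. For the rest of this section, ``class'' means a class of $\cF$. Put $C=V(\cF)$ and $G=V\setminus C$. Then $|C|\le(2k-4)r$, so $G$ is a class with more than $2r$ vertices.

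\begin{lemma}\label{lem:structure}
An edge that meets $G$ cuts no class other than $G$. Any two of the sets $e\cap G$, $e\in\cE$, are nested or disjoint.
\end{lemma}
\begin{proof}
An edge that meets $G$ cuts $G$. If it cut another class, adding it to $\cF$ would raise the surplus. If $e\cap G$ and $f\cap G$ were neither nested nor disjoint, then $e$ and $f$ would split $G$ into four nonempty parts, as $|G|>2r$. Adding both would raise the surplus.
\end{proof}

A \emph{block} is an inclusion-maximal set among the sets $e\cap G$ and the singletons of $G$. By Lemma~\ref{lem:structure}, the blocks partition $G$ into sets of size at most $r$. An edge $e$ that meets $G$ meets exactly one block, and we say that it \emph{belongs} to this block. Its \emph{core} $e\cap C$ is a union of classes. We say that $e$ \emph{serves} a pair of distinct classes if its core contains exactly one of the two. The pair may include $G$, which is never contained in a core.

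Create two \emph{requests} for every unordered pair of distinct classes. Form a bipartite graph by joining a request to a block whenever some edge belonging to the block serves the pair of the request. Compute a maximum matching and \emph{mark} the matched blocks. At most $\ell(\ell-1)$ blocks are marked. If all blocks are marked we take $W=V$. Otherwise we apply the next rule once.

\begin{krule}\label{rule:crown}
Choose a vertex $z$ in an unmarked block. Let $W$ consist of $C$, the marked blocks and $z$. Replace $H$ by $H[W]$ and keep $k$.
\end{krule}

\begin{lemma}\label{lem:crown}
There are a union $U$ of blocks, including all unmarked blocks, and a family $\cR\subseteq\cE$ such that:
\begin{enumerate}
\item[(a)] the edges of $\cR$ belong to distinct marked blocks inside $U$;
\item[(b)] every pair served by an edge meeting $U$ is served by at least two edges of $\cR$.
\end{enumerate}
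\end{lemma}
\begin{proof}
Let $Q$ be the vertex cover given by K\H{o}nig's theorem, and let $U$ be the union of the blocks not in $Q$. These include all unmarked blocks. Each request in $Q$ is matched to a block not in $Q$; put into $\cR$ one edge of that block which serves the pair of the request. Then (a) holds. If an edge meeting $U$ serves a pair, both requests of the pair are adjacent to a block not in $Q$. So both lie in $Q$, and (b) follows.
\end{proof}

\begin{lemma}\label{lem:exchange}
Rule~\ref{rule:crown} preserves the answer.
\end{lemma}
\begin{proof}
The surplus of a family in $H$ is at least its surplus in $H[W]$. So by Lemma~\ref{lem:surplus}, if $H[W]$ is a {\sc Yes}-instance then so is $H$.

Conversely, let $\cT$ be a test cover of $H$ with $|\cT|\le n-k$, and take $U$ and $\cR$ from Lemma~\ref{lem:crown}. Let $\cT_0$ consist of the edges of $\cT$ that meet $U$, let $\cT_1=\cT\setminus\cT_0$, and put $X=V(\cT)\setminus U$. We will replace $\cT_0$ by $\cR$.

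Consider a vertex $u\in U$ covered by $\cT$. By Lemma~\ref{lem:structure}, the sets $e\cap G$ with $u\in e\in\cT_0$ form a chain. The smallest of them determines which edges of $\cT$ contain $u$, and hence determines $u$. So $\cT$ covers at most $|\cT_0|$ vertices of $U$. As it leaves at most one vertex of $V$ uncovered,
\begin{equation}\label{eq:n}
n\le|X|+|\cT_0|+1 .
\end{equation}

Let $P$ consist of $z$ and one vertex of $f\cap G$ for each $f\in\cR$. By (a), these $|\cR|+1$ vertices lie in distinct blocks inside $U$, and $X\cup P\subseteq W$. We claim that $\cT_1\cup\cR$ separates every two vertices of $X\cup P$. Note that an edge meeting $U$ contains a vertex $x\notin U$ exactly when its core contains the class of $x$.

\smallskip
{\em Two vertices of $P$.} They are separated by $\cR$, since each edge of $\cR$ contains its own chosen vertex and no other vertex of $P$.

\smallskip
{\em Two vertices of $X$.} Some $e\in\cT$ separates them. If $e\notin\cT_1$, then $e$ serves the pair formed by their classes. By (b), so does an edge of $\cR$, and this edge separates them.

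\smallskip
{\em A vertex $x\in X$ and a vertex $u\in P$.} Some $e\in\cT$ contains $x$. If $e\in\cT_1$, it misses $u$. Otherwise $e$ serves the pair formed by the class of $x$ and $G$. By (b), two edges of $\cR$ contain $x$, and by (a) one of them misses $u$.

\smallskip
This proves the claim. Therefore the surplus of $\cT_1\cup\cR$ in $H[W]$ is at least
\[ (|X|+|\cR|+1)-(|\cT_1|+|\cR|)\ \ge\ n-|\cT_0|-|\cT_1|\ \ge\ k, \]
by \eqref{eq:n}. By Lemma~\ref{lem:surplus}, $H[W]$ is a {\sc Yes}-instance.
\end{proof}

\begin{theorem}\label{thm:n}
{\sc Test-$r$-Cover}$(n-k)$ has a kernel with at most $9k^2r$ vertices and $(9k^2r)^r$ edges.
\end{theorem}
\begin{proof}
The set $W$ is found in polynomial time, and $H[W]$ is equivalent to $H$ by Lemma~\ref{lem:exchange}. Either $|W|\le 2kr$, or
\[ |W|\le(2k-4)r+(3k-5)(3k-6)r+1\le9k^2r. \]
A set $W$ has at most $|W|^r$ nonempty subsets of size at most $r$.
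\end{proof}

This completes the proofs of the two theorems of \cite{CGJMY}. We add an improvement that costs one more classical tool, the matroid intersection theorem of Edmonds \cite{Edm} (see \cite[Chapter 41]{Sch}). For two matroids on a set $N$ with polynomial-time independence tests, it states that a largest common independent set $I$ can be found in polynomial time, and that $N$ has a partition $N_1\cup N_2$ such that $I\cap N_j$ spans $N_j$ in the $j$th matroid for $j=1,2$.

\begin{proposition}\label{prop:linear}
{\sc Test-$r$-Cover}$(n-k)$ has a kernel with at most $8kr$ vertices and $(8kr)^r$ edges.
\end{proposition}
\begin{proof}
We change only the marking. Let $N$ consist of the pairs $(e,i)$, where $e$ meets $G$ and $i\in\{1,2\}$; such a pair belongs to the block of $e$. A subset of $N$ is independent in the first matroid if its elements belong to distinct blocks. It is independent in the second if, for each $i$, the cores of its elements $(e,i)$ have linearly independent incidence vectors in $\mathbb{Q}^V$. Take $I,N_1,N_2$ as above and mark the blocks used by $I$. Cores are unions of the $\ell-1$ classes in $C$, so $|I|\le2(\ell-1)\le6k-12$, and hence $|W|\le(8k-16)r+1\le 8kr$.

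It remains to check Lemma~\ref{lem:crown}, which is all that Lemma~\ref{lem:exchange} uses about the marking. Let $U$ be the union of the blocks not used by $N_1$, and let $\cR$ consist of the edges occurring in $I\cap N_2$. The blocks outside $U$ are exactly those used by $I\cap N_1$. So they are marked, and (a) holds. If $e$ meets $U$, then $(e,1),(e,2)\in N_2$. Thus, for each $i$, the vector of $e$ is a linear combination of the vectors of the edges $f$ with $(f,i)\in I\cap N_2$. An edge serves a pair exactly when its vector takes different values on the two classes. So if $e$ serves a pair, then for each $i$ one of these edges $f$ serves it. The two edges belong to different blocks, which gives (b).
\end{proof}

\section{Discussion}\label{sec:d}

For fixed $r$, both problems now have kernels with $O(k)$ vertices. For $m-k$ the number of edges is linear as well, and the kernel is polynomial in $k+r$. We do not know whether the factor $r^3$ in Theorem~\ref{thm:m} can be lowered.

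For $n-k$ the bound on the number of edges is exponential in $r$, and a kernel polynomial in $k+r$ is unlikely. Indeed, after the reduction of \cite{BFRS} every edge has size $O(k^7)$. Such a kernel would therefore give a polynomial kernel for unrestricted edge sizes, which \cite{GMY} excludes unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Our argument needs small blocks, so it does not recover the result of \cite{BFRS}. It would be interesting to know whether a similar matching argument can do so.

\end{document}
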